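\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\norm}[1]{\left\| #1 \right\|_2}
\newcommand{\supnorm}[1]{\left\| #1 \right\|_\infty}

\title[Groups with bounded eigenbases]{Finite groups whose Cayley
graphs have bounded eigenbases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine the families of finite groups all of whose Cayley graphs
have uniformly bounded orthonormal eigenbases. The problem was posed by
Sah, Sawhney and Zhao, who asked in particular about nilpotent groups
of bounded step and about affine groups. We show that the property
holds exactly when the groups have abelian subgroups of bounded index.
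More precisely, if $a$ is the least index of an abelian subgroup of
$G$, then some connected Cayley graph on $G$ has an eigenspace in which
every $L^2$-normalized function has supremum norm
$\gg \sqrt{\log a}/\log\log a$. Apart from the factor $\log\log a$,
this is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The characters of a finite abelian group have absolute value one, and
they diagonalize every Cayley graph on the group. This uniform bound on
the eigenfunctions is the basis of Naor's theorem on small set
expansion \cite{naor}, and of the spectral proof that small discrepancy
implies a small second eigenvalue for abelian Cayley graphs \cite{krs}.
Here we find all finite groups for which such a bound is available.
(Related work is discussed in section~\ref{subsec:comparison}.)

Let $G$ be a finite group with its uniform probability measure. A set
$S=S^{-1}\subset G\setminus\{1\}$ defines a Cayley graph, in which $x$
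is joined to $sx$ for each $s\in S$. Let $\beta(G)$ be the least number
such that the adjacency operator of every Cayley graph on $G$ has an
orthonormal basis of complex valued eigenfunctions $f$ with
$\supnorm{f}\le\beta(G)$. Sah, Sawhney and Zhao \cite{ssz} proved that
\begin{equation}
\label{eq:ssz-upper}
\beta(G)\ll\sqrt{\log|G|}
\end{equation}
for all nontrivial $G$, and that
$\beta(G)\gg\sqrt{\log|G|}/\log\log|G|$ for the hyperoctahedral groups
$G=(\Z/2\Z)^d\rtimes S_d$. They also noted that
$\beta(G)\le\sqrt{b(G)}$, where $b(G)$ is the largest degree of an
irreducible representation. They then raised the problem of
characterizing the families of groups on which $\beta$ is bounded, and
asked \cite[Question~1.6]{ssz} whether nilpotent groups of bounded
step, or affine groups, form such a family.

We give a lower bound that applies to every group. Let $a(G)$ be the
least index of an abelian subgroup of $G$.

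\begin{thm}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. Every
finite group $G$ with $a(G)\ge16$ has a connected Cayley graph on which
all eigenfunctions $f$ for the second largest eigenvalue satisfy
$$
\supnorm{f}\ge c\,\frac{\sqrt{\log a(G)}}{\log\log a(G)}\,\norm{f}.
$$
\end{thm}

{\em Remark:} The proof uses the classification of finite simple
groups, but only when $G$ is not solvable.

Theorem~\ref{thm:main} shows that the sufficient condition noted in
\cite{ssz} is also necessary, and so solves the characterization
problem.

\begin{thm}
\label{thm:characterization}
For a family $\mathcal G$ of finite groups, the following are
equivalent.
\begin{enumerate}
\item The Cayley graphs on the groups in $\mathcal G$ have uniformly
bounded orthonormal eigenbases.
\item The irreducible representations of the groups in $\mathcal G$
have bounded degree.
\item The groups in $\mathcal G$ have abelian subgroups of bounded
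index.
\end{enumerate}
The equivalence also holds if {\rm(1)} is restricted to connected
graphs.
\end{thm}

In particular, both parts of \cite[Question~1.6]{ssz} have a negative
answer. In fact, affine groups and two-step nilpotent groups come within
a factor $\sqrt{\log\log|G|}$ of the general upper bound
(\ref{eq:ssz-upper}).

\begin{thm}
\label{thm:examples}
Let $G$ be an affine group $AGL_n(\fq)$, a Heisenberg group of order
$q^{2n+1}$ over $\fq$, or a finite simple group of Lie type. If
$|G|\ge16$, then
$$
\sqrt{\frac{\log|G|}{\log\log|G|}}\ll\beta(G)\ll\sqrt{\log|G|},
$$
with absolute implied constants.
\end{thm}

{\em Remark:} Since $a(AGL_1(\fq))=q-1$, the numerator in
Theorem~\ref{thm:main} cannot be increased. We do not know whether the
denominator is needed. For some groups $\beta(G)$ is as large as a
power of $a(G)$; see the end of section~\ref{sec:characterization}.

\subsection{Comparison with earlier work}
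\label{subsec:comparison}

Upper bounds for eigenfunctions of nonabelian Cayley graphs have mostly
been obtained by choosing a basis at random within each eigenspace. This
gives (\ref{eq:ssz-upper}), as well as its extensions by Burq and
Letrouit \cite{burq-letrouit}. It also gives the equidistributed
eigenbases of Magee, Thomas and Zhao \cite{mtz} and of Naor, Sah,
Sawhney and Zhao \cite{nssz}. Large representations help
equidistribution, whereas Theorem~\ref{thm:characterization} shows that
they always obstruct boundedness for some generating set. A rigidity
statement of a similar kind for Riemannian manifolds is due to Toth and
Zelditch \cite{toth-zelditch}: under integrability assumptions, uniform
boundedness of the eigenfunctions forces the metric to be flat.

The closest predecessor of Theorem~\ref{thm:main} is the hyperoctahedral
example in \cite{ssz}. It rests on the fact, also used by Green
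\cite{green}, that the signed permutations of the vector
$(1,2^{-1/2},\dots,d^{-1/2})$ have a large projection in every
direction. We take two ideas from \cite{ssz}: to use a vector with
entries of different sizes, and to plant it in the lowest eigenspace of
a randomly sampled Cayley graph. The estimate in \cite{ssz} requires
that the group can rearrange the coordinates arbitrarily, and the
sampling requires a representation of degree $\ll\sqrt{|G|/\log|G|}$.
Both requirements fail for $AGL_1(\fq)$.

Our construction needs only one large orbit of characters of an abelian
normal subgroup, in some quotient of a subgroup of $G$. We arrange that
the projections of an eigenfunction onto $k^2+1$ characters in the orbit
are, up to weights, nearly translates of each other. One of these
projections carries half of their total mass. A bound for the
eigenfunction bounds this projection, and hence makes all the others
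uniformly small. A Riesz product then finds a point where these many
small terms add up to $\gg\sqrt k$. Finally, we show that a group with
no large orbit has an abelian subgroup of small index.

\section{Background}

\subsection{Notation}
All groups are finite, and all implied constants are absolute. A
{\em section} of $G$ is a quotient of a subgroup of $G$. We write $\E$
for an average over a finite set, so that $\norm{f}^2=\E|f|^2$, and also
for the expectation of a random variable. The operator norm is denoted
by $\|\cdot\|$, and the character group of an abelian group $A$ by
$\widehat A$.

\subsection{Convolution operators and projections}
A group $H$ acts unitarily on $L^2(H)$ by $(L_hf)(x)=f(h^{-1}x)$. For
$\rho:H\to\C$ we put
$$
L(\rho):=\sum_{h\in H}\rho(h)L_h,
$$
and call $\rho$ the kernel of this operator. The operator is self
adjoint if and only if $\rho(h^{-1})=\overline{\rho(h)}$ for all $h$.
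The adjacency operator of the Cayley graph defined by $S$ is $L(1_S)$.

Let $A$ be an abelian normal subgroup of $H$. For $\chi\in\widehat A$,
the operator
$$
P_\chi:=\frac1{|A|}\sum_{a\in A}\overline{\chi(a)}L_a
$$
is the orthogonal projection onto
$V_\chi:=\{f:L_af=\chi(a)f\text{ for all }a\in A\}$. The spaces $V_\chi$
are mutually orthogonal, and
\begin{equation}
\label{eq:projection}
\supnorm{P_\chi f}\le\supnorm{f},\qquad
f(a^{-1}x)=\sum_{\chi\in\widehat A}\chi(a)\,(P_\chi f)(x).
\end{equation}
The group $H$ acts on $\widehat A$ by $(t\chi)(a)=\chi(t^{-1}at)$, and
$L_tV_\chi=V_{t\chi}$.

\subsection{Orbits of characters}
Let $D(G)$ be the largest size of an orbit of $H$ on $\widehat A$, where
$H$ ranges over the sections of $G$ and $A$ over the abelian normal
subgroups of $H$. Then $D(H)\le D(G)$ for every section $H$ of $G$.
Taking products of orbits gives
\begin{equation}
\label{eq:product}
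D(G_1\times G_2)\ge D(G_1)D(G_2).
\end{equation}

\subsection{Results from group theory}
\label{subsec:facts}
We will use the following known results.

\begin{enumerate}
\item[(a)] (Clifford \cite[Theorem~6.11]{isaacs-characters}.) Let
$\theta$ be an irreducible representation of $H$, let $A$ be an abelian
normal subgroup, and let $\chi\in\widehat A$ occur in $\theta|_A$. Then
$\theta$ is induced from an irreducible representation $\theta'$ of the
stabilizer $I$ of $\chi$, and $A$ acts by scalars in $\theta'$. In
particular, $\deg\theta=|H:I|\deg\theta'\le D(H)\deg\theta'$.

\item[(b)] (Isaacs and Passman \cite[Theorem~12.26]{isaacs-characters}.)
If $P$ is nilpotent, then $a(P)\le b(P)^4$.

\item[(c)] (Chermak and Delgado \cite[Theorem~1.41]{isaacs-groups}.)
Every group $G$ has an abelian normal subgroup of index at most
$a(G)^2$.

\item[(d)] (Gasch\"utz \cite[Theorem~1.12]{manz-wolf}.) Let $R$ be
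solvable, with Fitting subgroup $F$ and Frattini subgroup $\Phi$. Then
$F/\Phi$ is abelian. It is a direct sum of irreducible $R$-modules over
prime fields, and $R/F$ acts faithfully on it.

\item[(e)] (Seress \cite{seress}.) A primitive solvable permutation
group has a set of at most four points whose pointwise stabilizer is
trivial.
\end{enumerate}

We will also use the list of finite simple groups, with their orders and
standard subgroups \cite{wilson}. Every finite simple group $T$ is
generated by two elements \cite{aschbacher-guralnick}, so
$|\Aut T|\le|T|^2$.

\section{Proof of Theorem~\ref{thm:main}}

In sections \ref{subsec:independent}--\ref{subsec:graph}, $A$ is an
abelian normal subgroup of a group $H$, $k\ge2$ is an integer, and
$$
M:=k^2,\qquad m:=M+1,\qquad \delta:=(200\,m^k)^{-2}.
$$
Note that $5\le m\le k^3$.

\subsection{Independent characters}
\label{subsec:independent}
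We call $\chi_0,\dots,\chi_M\in\widehat A$ {\em independent} if
$$
\prod_{i=0}^M\chi_i^{e_i}\ne1
$$
for every $e\in\Z^m$ such that $\sum|e_i|\le2k+1$ and at least one
$e_i$ equals $\pm1$. In particular, $\chi_i\ne1$, and
$\chi_i\ne\chi_j^{\pm1}$ for $i\ne j$. Characters of order two are
allowed.

\begin{lem}
\label{lem:independent}
Every subset of $\widehat A$ of size at least $k^{200k}$ contains
independent characters $\chi_0,\dots,\chi_M$.
\end{lem}

\begin{proof}
Choose $(\chi_0,\dots,\chi_M)$ uniformly at random among the $m$-tuples
from the subset. If $e_i=\pm1$, then the relation $\prod_j\chi_j^{e_j}=1$
determines $\chi_i$ from the other characters. It therefore holds with
probability at most $k^{-200k}$. The number of vectors $e$ to be
considered is at most $(2m+1)^{2k+1}\le m^{4k+2}<k^{200k}$.
\end{proof}

\subsection{A space of functions with large values}
\label{subsec:space}
Suppose that $\chi_0,\dots,\chi_M$ are independent and lie in one orbit
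of $H$. Write $\chi_i=t_i\chi_0$ with $t_i\in H$ and $t_0=1$, and put
$\Lambda:=\{\chi_i^{\pm1}:0\le i\le M\}$. Define
$$
W:=\sum_{i=0}^Mw_iL_{t_i}P_{\chi_0},\qquad
w_0:=\frac1{\sqrt2},\qquad w_1=\dots=w_M:=\frac1{k\sqrt2}.
$$
The spaces $L_{t_i}V_{\chi_0}=V_{\chi_i}$ are mutually orthogonal and
$\sum w_i^2=1$, so $W^*W=P_{\chi_0}$. Hence
\begin{equation}
\label{eq:Pi}
\Pi:=WW^*=\sum_{i,j=0}^Mw_iw_j\,L_{t_i}P_{\chi_0}L_{t_j}^{-1}
\end{equation}
is the orthogonal projection onto $WV_{\chi_0}$, which is nonzero.

We need an operator with a real kernel. If $\chi_0$ is real valued, put
$Q:=\Pi$. Otherwise put $Q:=\Pi+\overline\Pi$, where $\overline\Pi$ is
obtained from $\Pi$ by conjugating the kernel. In the second case no
$\chi_i$ is real, so the sets $\{\chi_i\}$ and $\{\overline{\chi_i}\}$
are disjoint, and $\Pi$ and $\overline\Pi$ have orthogonal ranges. In
both cases $Q$ is an orthogonal projection with a real kernel. Every $u$
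in its range satisfies
\begin{equation}
\label{eq:range}
P_\chi u=0\quad(\chi\notin\Lambda),\qquad
P_{\chi_i}u=\frac1kL_{t_i}P_{\chi_0}u\quad(1\le i\le M),
\end{equation}
and also $\norm{P_{\chi_0}u}^2=\frac12\norm{\Pi u}^2$.

The next proof uses a Riesz product. The grouping of coefficients into
blocks is the one used by Montgomery-Smith \cite{montgomery-smith} for
Rademacher sums.

\begin{prop}
\label{prop:large}
If $f\in L^2(H)$ satisfies $\norm{f}=1$ and $\norm{f-Qf}\le\delta$, then
$\supnorm{f}>\sqrt k/10$.
\end{prop}

\begin{proof}
Suppose that $\supnorm{f}\le\sqrt k/10$, and put $u:=Qf$. Replacing $f$
by $\overline f$ if necessary, we may assume that
$\norm{\Pi u}^2\ge\frac12\norm{u}^2$. Let
$$
\phi:=P_{\chi_0}f,\qquad\phi':=P_{\chi_0}u.
$$
Then $\norm{\phi'}\ge\frac12\norm{u}\ge\frac12(1-\delta)$ and
$\norm{\phi-\phi'}\le\delta$. Together with (\ref{eq:projection}), this
gives
\begin{equation}
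\label{eq:phi}
\norm{\phi}\ge\frac13,\qquad\supnorm{\phi}\le\frac{\sqrt k}{10}.
\end{equation}

We first choose a coset of $A$. For $x\in H$, let
\begin{align*}
\mu(x)&:=\frac1M\sum_{i=1}^M|\phi(t_i^{-1}x)|^2,\\
\eta(x)&:=\E_{a\in A}|(f-u)(a^{-1}x)|^2
+\frac1M\sum_{i=1}^M|(\phi-\phi')(t_i^{-1}x)|^2.
\end{align*}
The average of $\mu-\eta/\delta$ over $H$ is at least
$1/9-2\delta\ge1/10$. Fix $x$ with $\mu(x)-\eta(x)/\delta\ge1/10$. Since
$\mu(x)\le k$ by (\ref{eq:phi}), we have
\begin{equation}
\label{eq:point}
\mu(x)\ge\frac1{10},\qquad\eta(x)\le\delta k.
\end{equation}

For $1\le i\le M$, put
$$
c_i:=\frac1k\phi(t_i^{-1}x),\qquad
c_i':=\frac1k\phi'(t_i^{-1}x)=(P_{\chi_i}u)(x),
$$
where the last equality is (\ref{eq:range}). By (\ref{eq:phi}) and
(\ref{eq:point}),
$$
\sum_i|c_i|^2\ge\frac1{10},\qquad|c_i|^2\le\frac1{100k},\qquad
\sum_i|c_i-c_i'|^2\le\delta k.
$$
We form disjoint sets $B_1,\dots,B_k\subset\{1,\dots,M\}$ greedily,
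closing each set as soon as the sum of the $|c_i|^2$ over it reaches
$1/(20k)$. Each set uses at most $6/(100k)$ of the total, so all $k$ sets
can be completed. Thus
$$
\sigma_r:=\Bigl(\sum_{i\in B_r}|c_i|^2\Bigr)^{1/2}\ge\frac1{\sqrt{20k}}
\qquad(1\le r\le k).
$$

For $z\in\C$ with $|z|=1$, define functions on $A$ by
$$
v_r:=\frac1{\sigma_r}\sum_{i\in B_r}c_i\chi_i,\qquad
R_z:=\prod_{r=1}^k\frac{|1+zv_r|^2}2.
$$
Since $|v_r|^2\le M$, we have $0\le R_z\le m^k$. The $r$th factor equals
$$
1+\frac12\bigl(zv_r+\overline{zv_r}\bigr)
+\frac1{2\sigma_r^2}\sum_{\substack{i,j\in B_r\\i\ne j}}
c_i\overline{c_j}\,\chi_i\overline{\chi_j}.
$$
The sets $B_r$ are disjoint, so multiplying out gives
$$
R_z=1+\frac12\sum_{r=1}^k\bigl(zv_r+\overline{zv_r}\bigr)+R_z',
$$
where $R_z'$ is a linear combination of characters
$\prod_{i\in J}\chi_i^{\pm1}$ with $2\le|J|\le2k$. After multiplying such
a product by any $\chi_j^{\pm1}$, at least one exponent is still $\pm1$.
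By independence, none of these characters lies in $\Lambda\cup\{1\}$. In
particular, $\E R_z=1$.

Let $K$ be the average of $zR_z$ over the unit circle. Then
$$
\E|K|\le1,\qquad\supnorm{K}\le m^k,\qquad
K=\frac12\sum_{r=1}^k\overline{v_r}+K',
$$
where $\E(\chi K')=0$ for all $\chi\in\Lambda$. By (\ref{eq:projection})
and (\ref{eq:range}),
$$
\E_{a\in A}u(a^{-1}x)K(a)
=\sum_{r=1}^k\frac1{2\sigma_r}\sum_{i\in B_r}c_i'\overline{c_i}.
$$
By the Cauchy--Schwarz inequality, the right hand side differs from
$\frac12\sum_r\sigma_r$ by at most $\frac12\sqrt k\sqrt{\delta k}$.
Replacing $u$ by $f$ changes the left hand side by at most
$m^k\sqrt{\delta k}$, by (\ref{eq:point}). Hence
\begin{multline*}
\supnorm{f}\ge\bigl|\E_{a\in A}f(a^{-1}x)K(a)\bigr|
\ge\frac12\sqrt{\frac k{20}}-2m^k\sqrt{\delta k}\\
=\Bigl(\frac1{\sqrt{80}}-\frac1{100}\Bigr)\sqrt k>\frac{\sqrt k}{10},
\end{multline*}
which is a contradiction.
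\end{proof}

\subsection{Constructing the graph}
\label{subsec:graph}
We now place the range of $Q$ at the bottom of the spectrum of a Cayley
graph. Only a few cosets of $A$ are used, so the sampling error does not
depend on the order of $H$.

\begin{prop}
\label{prop:graph}
Suppose that $|A|\ge k^{200k}$, and that some orbit of $H$ on
$\widehat A$ contains independent characters $\chi_0,\dots,\chi_M$. Then
there is a set $S=S^{-1}\subset H\setminus\{1\}$ with $|S|\le m^2|A|$
such that the least eigenvalue of $L(1_S)$ is negative, and every
eigenfunction $f$ for this eigenvalue satisfies
$$
\supnorm{f}\ge\frac{\sqrt k}{10}\norm{f}.
$$
\end{prop}

\begin{proof}
Write $Q=L(\rho)$, so that $\rho$ is real and $\rho(h^{-1})=\rho(h)$. By
(\ref{eq:Pi}), $\rho$ is supported on
$$
\Omega:=\bigcup_{i,j}t_it_j^{-1}A.
$$
This is a symmetric union of at most $m^2$ cosets of $A$, one of which
is $A$ itself. Moreover, $|\rho|\le2(\sum w_i)^2/|A|\le2m/|A|$. Put
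$$
\tau:=\frac{|A|}{4m^3},\qquad
p_0:=\frac12\,1_A+\frac1{2m^2}\,1_{\Omega\setminus A},\qquad
p:=p_0-\tau\rho.
$$
Then $0\le p\le1$ and $p(h^{-1})=p(h)$.

Let $P_1$ be the projection for the trivial character of $A$, which
commutes with every $L_h$. If $g$ runs over representatives of the
cosets in $\Omega\setminus A$, then
$$
L(p_0)=\frac{|A|}2\Bigl(1+\frac1{m^2}\sum_gL_g\Bigr)P_1.
$$
This operator is self adjoint, and it is positive semidefinite since the
sum has fewer than $m^2$ terms. It vanishes on the range of $Q$, since
$1\notin\Lambda$.

Form a random set $S_0$ by including each set $\{h,h^{-1}\}\subset\Omega$
independently with probability $p(h)$, and let $\xi:=1_{S_0}-p$. The
contribution of a coset $gA$ to $L(\xi)$ is
$L_g\sum_{a\in A}\xi(ga)L_a$, whose norm is
$$
\max_{\psi\in\widehat A}|X_{g,\psi}|,\qquad
X_{g,\psi}:=\sum_{a\in A}\xi(ga)\psi(a).
$$
Now $X_{g,\psi}$ is a sum of independent random variables of mean zero,
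one for each set $\{h,h^{-1}\}$ meeting $gA$. Each is bounded by the size
of that intersection, and the squares of these bounds sum to at most
$2|A|$. Expanding the fourth power gives
$\E|X_{g,\psi}|^4\le3(2|A|)^2$, and so
$$
\E\max_\psi|X_{g,\psi}|\le(12|A|^3)^{1/4}\le2|A|^{3/4}.
$$
Thus $\|L(\xi)\|\le2m^2|A|^{3/4}$ for some choice of $S_0$. With
$S:=S_0\setminus\{1\}$, we obtain
\begin{equation}
\label{eq:approximation}
\|L(1_S)-L(p_0)+\tau Q\|\le\epsilon:=3m^2|A|^{3/4}.
\end{equation}
Since $|A|\ge k^{200k}\ge m^{16k+84}$ and $m^{16}\ge24\cdot200^4$,
$$
\frac{2\epsilon}\tau=24m^5|A|^{-1/4}\le24m^{-4k-16}\le\delta^2.
$$

Let $\lambda$ be the least eigenvalue of $L(1_S)$, and let $f$ be a
corresponding eigenfunction with $\norm{f}=1$. Testing
(\ref{eq:approximation}) on a unit vector in the range of $Q$ gives
$\lambda\le-\tau+\epsilon<0$. Testing it on $f$, and using
$L(p_0)\ge0$, gives $\lambda\ge-\tau\norm{Qf}^2-\epsilon$. Therefore
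$$
\norm{f-Qf}^2=1-\norm{Qf}^2\le\frac{2\epsilon}\tau\le\delta^2,
$$
and Proposition~\ref{prop:large} applies.
\end{proof}

Next we pass from a section to the whole group, and make the graph
connected.

\begin{prop}
\label{prop:orbit-to-graph}
If $D(G)\ge k^{200k}$, then $G$ has a connected Cayley graph on which
every eigenfunction $f$ for the second largest eigenvalue satisfies
$\supnorm{f}\ge\frac1{10}\sqrt k\,\norm{f}$.
\end{prop}

\begin{proof}
Choose a section $H=G_1/N$ and an abelian normal subgroup $A$ of $H$ for
which $\widehat A$ contains an orbit of size $D(G)$. Both $|A|$ and
$|H:A|$ are at least $D(G)$. By Lemma~\ref{lem:independent} we may apply
Proposition~\ref{prop:graph}. Let $S$ be the resulting set, and
$\lambda<0$ the least eigenvalue of $L(1_S)$.

Let $S_1$ be the preimage of $S$ in $G_1$. On $L^2(G_1)$, the operator
$L(1_{S_1})$ acts as $|N|L(1_S)$ on functions lifted from $H$, and as
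zero on their orthogonal complement. On $L^2(G)$, it is a direct sum of
copies of this operator, one for each coset $G_1g$. Its least eigenvalue
is therefore $|N|\lambda$. If $f$ is a corresponding eigenfunction, then
each function $x\mapsto f(xg)$ on $G_1$ is lifted from the
$\lambda$-eigenspace of $L(1_S)$. For some $g$ this function has mean
square at least $\norm{f}^2$, so
$\supnorm{f}\ge\frac1{10}\sqrt k\,\norm{f}$. Also, $f$ has mean zero,
since the constants have a nonnegative eigenvalue.

Finally, let $S_2:=G\setminus(S_1\cup\{1\})$. On functions of mean zero,
$L(1_{S_2})=-1-L(1_{S_1})$. Since $|S|\le m^2|A|<|H|/2$, we have
$|S_1|<|G|/2$, and hence
$$
-1-|N|\lambda\le|S_1|-1<|G|-1-|S_1|=|S_2|.
$$
Thus the eigenvalue $|S_2|$ of $L(1_{S_2})$ is simple, so the graph
defined by $S_2$ is connected. Its second largest eigenvalue is
$-1-|N|\lambda$, and the corresponding eigenfunctions are the ones just
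considered.
\end{proof}

\subsection{Finding a large orbit}
It remains to bound $a(G)$ in terms of $D(G)$. We write
$y(G):=\log_2D(G)$, and treat nilpotent, solvable and simple groups in
turn.

\begin{lem}
\label{lem:class}
If $P$ is nilpotent of class at most $2^j+1$, where $j\ge0$, then
$b(P)\le D(P)^{j+1}$.
\end{lem}

\begin{proof}
We use induction on $j$. Let $\theta$ be an irreducible representation of
$P$. Passing to a quotient, we may assume that $\theta$ is faithful. We
apply \S\ref{subsec:facts}(a) to a suitable subgroup $A$, with the
notation $\chi$, $I$, $\theta'$ used there.

If $j=0$, let $A$ be a maximal abelian subgroup. It contains the center,
hence all commutators, and so is normal. If $g\in I$ and $a\in A$, then
the central element $[g,a]$ acts in $\theta$ by the scalar
$\chi([g,a])=1$. Thus $[g,a]=1$, and $I=A$ by maximality. It follows that
$\deg\theta'=1$ and $\deg\theta\le D(P)$.

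If $j\ge1$, let $r:=2^{j-1}+1$, and let $A:=\gamma_r(P)$ be the $r$th
term of the lower central series. It is abelian, because
$[A,A]\subset\gamma_{2r}(P)=1$. Since $\gamma_r(I)\subset A$ acts by
scalars in $\theta'$, the section $\theta'(I)$ has class at most $r$. By
induction $\deg\theta'\le D(P)^j$, and so $\deg\theta\le D(P)^{j+1}$.
\end{proof}

\begin{lem}
\label{lem:nilpotent}
If $P$ is nilpotent and $y=y(P)$, then $\log a(P)\ll y\log(2+y)$.
\end{lem}

\begin{proof}
We may assume that $P$ is nonabelian, so that $x:=\log_2b(P)\ge1$. By (b)
and (c) of \S\ref{subsec:facts}, $P$ has an abelian normal subgroup $A$
of index at most $2^{8x}$. Apply (a) to $A$ and an irreducible
representation $\theta$ of degree $b(P)$. The center of $\theta'(I)$ has
index at most $2^{8x}$, so $\theta'(I)$ has class at most $8x+1$.
Lemma~\ref{lem:class}, with $j=\lceil\log_2(8x)\rceil$, gives
$b(P)\le D(P)^{j+2}$. Therefore
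$$
x\le y\,(6+\log_2x).
$$
Since $6+\log_2x\ll\sqrt x$, we first get $x\ll y^2$, and then
$x\ll y\log(2+y)$. The lemma follows from $a(P)\le2^{4x}$.
\end{proof}

The next argument is the one used to bound the index of the Fitting
subgroup in terms of character degrees; see \cite{gluck,moreto-wolf}.

\begin{lem}
\label{lem:solvable}
If $R$ is solvable with Fitting subgroup $F$, then $|R:F|\le D(R)^3$.
\end{lem}

\begin{proof}
Let $A:=F/\Phi$, an abelian normal subgroup of $R/\Phi$. By
\S\ref{subsec:facts}(d) and duality, $\widehat A$ is a direct sum of
irreducible $R$-modules $U_i$, and $R/F$ acts faithfully on
$\widehat A$. Let $R_i$ be the image of $R$ in $GL(U_i)$. The group
$U_i\rtimes R_i$ is solvable and acts primitively on $U_i$. Translating
one of the points given by (e) to the origin, we find three vectors in
$U_i$ whose common stabilizer in $R_i$ is trivial. Adding these over $i$
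gives three elements of $\widehat A$ whose common stabilizer in $R$ is
$F$. Each of the three stabilizers has index at most $D(R)$.
\end{proof}

\begin{lem}
\label{lem:simple}
If $T$ is a nonabelian simple group and $y=y(T)$, then $y\ge1$ and
$\log|T|\ll y\log(2+y)$. If $T$ is of Lie type, then $\log|T|\ll y$.
\end{lem}

\begin{proof}
The group $T$ has even order, so it is generated by its involutions. Two
of them must fail to commute, and these generate a nonabelian dihedral
group. A faithful character of its rotation subgroup has an orbit of size
two, so $y\ge1$. This settles the sporadic groups, and any other finite
set of groups.

The alternating group of degree $n$ contains a direct product of
$\lfloor n/4\rfloor$ copies of the alternating group of degree $4$. Each
copy permutes the three nontrivial characters of its normal four-group
transitively. By (\ref{eq:product}) we get $y\gg n$, while
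$\log|T|\le n\log n$.

For the groups of Lie type, we first show that
\begin{equation}
\label{eq:psl}
D(PSL_l(\fq))\ge\tfrac18\,q^{l^2/5}\qquad(l\ge2).
\end{equation}
Let $l_1:=\lfloor l/2\rfloor$ and $l_2:=l-l_1$, and let $A$ consist of
the block matrices
$\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ with $X$ of
size $l_1\times l_2$. The trace pairing identifies $\widehat A$ with the
$l_2\times l_1$ matrices $Y$. The block diagonal matrices
$\operatorname{diag}(g_1,g_2)$ of determinant one normalize $A$, and act
by $Y\mapsto g_2Yg_1^{-1}$. The matrices $Y$ of full rank form one orbit
if $l_1<l_2$. If $l_1=l_2$ they form at most two orbits, distinguished by
the square class of $\det Y$. Their number is at least
$q^{l_1l_2}\prod_{i\ge1}(1-2^{-i})>q^{l_1l_2}/4$, and $l_1l_2\ge l^2/5$.
This proves (\ref{eq:psl}).

A classical simple group over $\fq$ whose natural module has dimension
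$n$ has order at most $q^{n^2}$, and it has a section $PSL_l(\fq)$ with
$l\ge\max(2,n/4)$. In the unitary, symplectic and orthogonal cases this
section comes from the stabilizer of a maximal totally singular subspace,
except for $PSU_3$, where it comes from $SU_2\cong SL_2$. An exceptional
group over $\fq$ other than a Suzuki group has order at most $q^{248}$
and a section $PSL_2(\fq)$. The Suzuki group over $\fq$ has order less
than $q^5$. It contains a Frobenius group with abelian kernel of order
$q$ and complement of order $q-1$, so $D(T)\ge q-1$. In all cases
$\log|T|\ll y+3\ll y$.
\end{proof}

\begin{prop}
\label{prop:index}
For every finite group $G$, with $y=y(G)$, we have
$$
\log a(G)\ll y\log(2+y).
$$
\end{prop}

\begin{proof}
Let $R$ be the largest solvable normal subgroup of $G$, and $F$ its
Fitting subgroup. The socle of $G/R$ is a product $T_1\times\dots\times
T_r$ of nonabelian simple groups, and $G/R$ embeds in its automorphism
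group. Hence $|G:R|\le r!\prod|T_i|^2$. By (\ref{eq:product}) and
Lemma~\ref{lem:simple}, $r\le\sum y(T_i)\le y$, and so
$$
\log|G:R|\le\log r!+2\sum_i\log|T_i|\ll y\log(2+y).
$$
Since $a(G)\le|G:R|\,|R:F|\,a(F)$, the result follows from Lemmas
\ref{lem:nilpotent} and~\ref{lem:solvable}.
\end{proof}

\subsection{Conclusion}
Since $\supnorm{f}\ge\norm{f}$ for all $f$, the theorem holds for
bounded $a(G)$, with the complete graph, if $c$ is small enough. We may
therefore assume that $a(G)$ is large. Proposition~\ref{prop:index} then
gives
$$
\log D(G)\gg\frac{\log a(G)}{\log\log a(G)}.
$$
Let $k$ be the largest integer with $k^{200k}\le D(G)$. Then $k\ge2$ and
$$
k\gg\frac{\log D(G)}{\log\log D(G)}\gg\frac{\log a(G)}{(\log\log a(G))^2},
$$
and the theorem follows from Proposition~\ref{prop:orbit-to-graph}.

\section{Proof of Theorem~\ref{thm:characterization}}
\label{sec:characterization}

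If (1) holds for connected graphs, then Theorem~\ref{thm:main} shows that
$a(G)$ is bounded on $\mathcal G$, which is (3).

Given an abelian subgroup of $G$, every irreducible representation of $G$
is contained in a representation induced from one of its characters.
Hence $b(G)\le a(G)$, and (3) implies (2).

That (2) implies (1) is the observation from \cite{ssz} quoted in the
introduction, and we recall the argument. Fix $S$. For each irreducible
unitary representation $\theta$ of $G$, of degree $d$, choose an
orthonormal eigenbasis $e_1,\dots,e_d$ of the self adjoint operator
$\sum_{s\in S}\theta(s)$. By Schur orthogonality, the functions
$$
x\mapsto\sqrt d\,\langle e_i,\theta(x)e_j\rangle
$$
form an orthonormal basis of $L^2(G)$. They are eigenfunctions of
$L(1_S)$, and they are bounded by $\sqrt{b(G)}$. This completes the
proof.

{\em Remark:} We have just seen that $\beta(G)\le a(G)^{1/2}$, and a
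power of $a(G)$ is needed here. Let $G=(\Z/2\Z)^d\rtimes\Z/d\Z$, with the
cyclic group shifting the coordinates, so that $a(G)\le d$. The $d$
coordinate characters of $A=(\Z/2\Z)^d$ form an orbit, and any $k^2+1$ of
them are independent. For large $d$, Proposition~\ref{prop:graph} applies
with $k=\lfloor\sqrt{d-1}\rfloor$, and gives
$\beta(G)\gg d^{1/4}\ge a(G)^{1/4}$.

\section{Proof of Theorem~\ref{thm:examples}}

The upper bound is (\ref{eq:ssz-upper}), which is
\cite[Theorem~1.3]{ssz}. For the lower bound we may assume that $|G|$ is
large, since $\beta(G)\ge1$. By Proposition~\ref{prop:orbit-to-graph},
with $k$ as large as possible, it is then enough to show that
$\log D(G)\gg\log|G|$.

For simple groups of Lie type this is Lemma~\ref{lem:simple}. The
Heisenberg group of order $q^{2n+1}$ has class two and an irreducible
representation of degree $q^n$, so $D(G)\ge q^n$ by
Lemma~\ref{lem:class}. The group $AGL_1(\fq)$ permutes the nontrivial
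characters of its translation subgroup transitively, so $D(G)\ge q-1$.
Finally, for $n\ge2$ the group $AGL_n(\fq)$ has order at most $q^{2n^2}$
and a section $PSL_n(\fq)$, so (\ref{eq:psl}) applies.

\end{document}
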